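\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\GL}{\mathit{GL}}
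\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Den}{Den}
\DeclareMathOperator{\diag}{diag}

\title[Scalar functional equations of Eisenstein series]{Scalar functional equations of Hilbert--Siegel Eisenstein series of integral and half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write down the functional equations of Siegel Eisenstein series of degree $n$ over a totally real field, in integral or half-integral weight, for every congruence subgroup. First we construct eigenvectors of the local intertwining operators that do not depend on $s$. Then we compute their eigenvalues as closed products and show that they span. As a result the space of Eisenstein series has a basis, each member of which satisfies a scalar functional equation. Nothing is assumed at the primes above $2$.
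\end{abstract}

\maketitle

\section{Introduction}

By the theory of Langlands (\cite{La}), the Eisenstein series attached to the cusps of a congruence subgroup satisfy a functional equation whose coefficient is a matrix of intertwining integrals. For the full Siegel modular group this matrix is a scalar, found by Kaufhold (\cite{Kau}) in degree $2$ and by Kalinin (\cite{Kal}) and Mizumoto (\cite{Miz}) in general. For congruence subgroups of $\mathit{SL}(2,\Z)$ see \cite{Hu}, \cite{Yo} and \cite{BLS}. In degree $n$ and prime level Gunji proved the following. Put $\kappa=(n+1)/2$.

\begin{theorem}[{\cite{Gu}}]\label{thm_gunji}
Let $p$ be an odd prime. Consider the Siegel Eisenstein series of integral weight for $\varGamma_0^n(p)$ with trivial or quadratic character. The $n+1$ eigenfunctions of $U(p)$, suitably completed, satisfy $\EE^{(\nu)}(Z,s)=\EE^{(n-\nu)}(Z,\kappa-s)$. In the basis attached to the cusps, the functional equation has the matrix $B(\kappa-s)^{-1}T(s)B(s)$, where $T(s)$ is anti-diagonal and $B(s)$ is a triangular matrix given by a recursion.
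\end{theorem}

Recently He, Li, Shi, Yang and Zhu (\cite{HLSYZ}) computed the intertwining operator on the Siegel--Weil section of a vertex lattice, that is, a lattice whose discriminant module is killed by the maximal ideal. The answer is a combination of the sections of its overlattices, and it yields functional equations of the corresponding Eisenstein series. Their result includes the metaplectic group in odd residue characteristic. Like Theorem \ref{thm_gunji}, it concerns parahoric level and quadratic characters. Eigenvalues of the analogous operator over a finite field are found in \cite{EL}.

In this paper we allow every level, every character, half-integral as well as integral weight, and every totally real field $F$. In this generality we make the functional equation diagonal, by a change of basis that does not depend on $s$.

Fix $\delta\in\{0,1\}$ and a weight $k=(k_v)_{v\mid\infty}$ with $k_v\in\delta/2+\Z$. Let $\chi$ be a Hecke character of finite order with $\chi_v(-1)=(-1)^{k_v-\delta/2}$ for $v\mid\infty$. For a finite place $v$ let $I_v(\chi)$ be the degenerate principal series, realized on the maximal compact subgroup. It is a genuine representation of the metaplectic group when $\delta=1$. Each $f\in I(\chi)=\bigotimes_{v<\infty}I_v(\chi)$ gives an Eisenstein series $E(f;Z,s)$ of weight $k$, and the series attached to the cusps of any congruence subgroup are combinations of these (Section \ref{sub_eis}). Put
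\begin{gather*}
\cJ=\{j\mid 0<j\le n,\ j\equiv\delta \bmod 2\},\qquad l=\sharp\cJ=[(n+\delta)/2],\\
b_v(\s,\chi)=L(\s,\chi_v)^{1-\delta}\prod_{j\in\cJ}L(2\s-j,\chi_v^2).
\end{gather*}
We attach to each place a number $A_v>0$, a number $W_v$ of absolute value $1$ and a function $B_v(\s)$. At a finite place they depend on the choice of a subspace $\cU_v\subset I_v(\chi)$, as follows. The remaining symbols are explained at the end of this section.

\smallskip
(A) \emph{$\chi_v^2$ is unramified.} Let $L$ be an even lattice in a quadratic space $V$ such that $\dim V\equiv\delta\bmod 2$ and $\mu=\chi_v\chi_V$ is unramified. Let $\cU_v=\cU(L)$ consist of the Siegel--Weil sections of those functions on $(L^*/L)^n$ that are orthogonal to all functions coming from larger even lattices (Section \ref{sub_A}). Let $\rho$ be the dimension of the singular radical of $L/\pp L$. Put $\eta=0$, $1$ or $-1$ according as the quotient by this radical is of odd dimension, split of even dimension, or non-split of even dimension. With $X=\mu(\varpi)q^{-\s}$ we set
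\begin{gather*}
A_v=[L^*:L]\,|2|_v^{\delta}\,d_v^{\,2l+1-\delta}=q^a,\qquad
W_v=\mu(\varpi)^a\,\alpha_V^{\delta-n}\,\ve(\tfrac12,\chi_V),\\
B_v(\s)=(1+\eta q^{\rho/2}X)\prod_{\substack{0\le j<\rho\\ j\equiv\delta\,(2)}}(1-q^jX^2)\prod_{\substack{0\le j\le n\\ j\equiv\delta\,(2)}}(1-q^jX^2)^{-1}.
\end{gather*}

(B) \emph{$\chi_v^2$ is ramified.} For a non-degenerate $T\in\Sym^n(F_v)$ put $U=T\perp\langle-1\rangle^{\delta}$ and
\begin{equation}\label{eq_C}
C(T,\s)=\frac{|4^l\det T|_v^{\kappa-\s}}{\chi_v(4^l\det T)}\times
\begin{cases}h(U)&\text{$n+\delta$ odd,}\\[2pt]
\gamma(\s-\frac n2,\chi_v\chi_U)/\ve(\frac12,\chi_U)&\text{$n+\delta$ even.}\end{cases}
\end{equation}
Since $\chi_v\chi_U$ is ramified, $C(T,\s)=W_vA_v^{\kappa-\s}$ for unique $W_v$ and $A_v$. We put $B_v=1$. We call $T$ \emph{admissible} if $C(T',\s)=C(T,\s)$ for all non-degenerate $T'\in T+\Sym^n(\oo_v)^*$. If $v\nmid 2$ and $\chi_v$ has conductor $\pp^c$, this just means $T^{-1}\in\pp^c\dd\Sym^n(\oo_v)$. For admissible $T$, the space $\cU_v=\cU(T)$ is generated under the maximal compact subgroup by the function $f_T$ that equals $\psi(\tr TX)$ on the big cell and vanishes elsewhere (Section \ref{sub_B}).

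\smallskip
($\infty$) \emph{$v$ is real.} Take $k_v^\circ\in\{0,1,\frac12,-\frac12\}$ with $k_v^\circ\equiv k_v\bmod 2$. In these four cases we put $W_v=1,\ i^{1-n},\ 1,\ i^n$ respectively, and
\[ A_v=1,\qquad B_v(\s)=\frac{\Gamma_n((\s+k_v)/2)}{\Gamma_n((\s+k_v^\circ)/2)}\,b_v(\s,\chi).\]

A \emph{packet} is a subspace $\cU=\bigotimes_{v<\infty}\cU_v$ of $I(\chi)$ such that, for almost all $v$, $\cU_v=\cU(L)$ with $L=\langle1\rangle^\delta$. At such places $A_v=W_v=1$ and $B_v=b_v$, with finitely many exceptions. The same lattices and matrices define a packet in $I(\chi^{-1})$. For $f\in\cU$ we obtain $f^\vee$ in that packet by leaving the components of type (A) unchanged, and replacing each translate of $f_T\in I_v(\chi)$ by the same translate of $f_T\in I_v(\chi^{-1})$. Put $A=\prod_vA_v$, $W=\prod_vW_v$ and
\[ \EE(f;Z,s)=A^s\prod_vB_v(2s)\cdot E(f;Z,s). \]

\begin{theorem}\label{thm_main}
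\begin{enumerate}[$(1)$]
\item For every packet $\cU$ and every $f\in\cU$ we have
\[ \EE(f;Z,s)=W\,\EE(f^\vee;Z,\kappa-s). \]
\item The packets span $I(\chi)$. For every congruence subgroup of $\Sp(n,\oo_F)$ and every multiplier of congruence type, the space of Siegel Eisenstein series of weight $k$ has a basis of series $E(f;Z,s)$ with each $f$ in a packet.
\end{enumerate}
\end{theorem}

Thus, in any basis of sections independent of $s$, the matrix of the functional equation is an explicit diagonal matrix multiplied on both sides by constant matrices. Different lattices may give the same space $\cU(L)$, and $\cU(L)$ may be zero. We do not count how often each eigenvalue occurs at a general level.

The operator $U(p)$ plays no role in the proof. In case (A) we use the decomposition of a finite Weil representation into old and new parts, known from vector valued modular forms (\cite{Br}, \cite{Sc}, \cite{Mu}). The point is that the intertwining operator is a scalar on the new part. We find this scalar by raising the degree until it equals the rank of $L$. An induction on the degree by local densities also appears in \cite{HLSYZ}. In case (B) we combine Gelfand's trick with the functional equation of Whittaker functionals, due to Karel (\cite{Kar}), Sweet (\cite{Sw}) and Ikeda (\cite{Ik}).

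Section \ref{sec_op} sets up the intertwining operator and treats the real places. Section \ref{sec_four} studies the Fourier coefficients of local sections. Theorem \ref{thm_main} is proved in Section \ref{sec_fe}. In Section \ref{sec_ex} we diagonalize the matrix of Theorem \ref{thm_gunji} for the trivial character, and give examples of half-integral weight.

\begin{notation}
Let $G=\Sp(n)$, of matrix size $2n$, and let $P$ be its Siegel parabolic subgroup. Let $\psi$ be the standard character of $\A_F/F$, with $\psi_v(x)=e^{2\pi ix}$ at real places. The measure on $F_v$ is self-dual, and on $\Sym^n(F_v)$ we use $dX=\prod_{i\le j}dX_{ij}$. We write $L(s,\chi_v)$, $\ve(s,\chi_v)$ and $\gamma(s,\chi_v)=\ve(s,\chi_v)L(1-s,\chi_v^{-1})/L(s,\chi_v)$ for Tate's factors with respect to $\psi_v$. We put $\Gamma_n(s)=\pi^{n(n-1)/4}\prod_{j=0}^{n-1}\Gamma(s-j/2)$ and $\s'=n+1-\s$.

At a finite place, $\oo_v$, $\pp=(\varpi)$ and $q$ have their usual meaning, $\dd$ is the different and $d_v$ is its norm. The lattice $\Sym^n(\oo_v)^*$ is dual to $\Sym^n(\oo_v)$ under $\psi(\tr TX)$. In local arguments we drop the index $v$.

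For a quadratic space $(V,Q)=\langle a_1,\dots,a_m\rangle$ put $(x,y)=Q(x+y)-Q(x)-Q(y)$. For $x\in V^n$ let $Q(x)$ be the matrix $(\frac12(x_i,x_j))$. Let $\chi_V$ be the quadratic character attached to $\operatorname{disc}V=(-1)^{[m/2]}\prod a_i$. Let $\alpha(V)$ be the Weil index of $\psi\circ Q$, and $\alpha(a)=\alpha(\langle a\rangle)$. If $m\equiv\delta\bmod2$ we put $\alpha_V=\alpha(V)/\alpha(1)^\delta$. For $U$ of odd dimension over a non-archimedean field, $h(U)=\alpha(U)/\alpha(\operatorname{disc}U)$ is $1$ if $U$ is split and $-1$ otherwise. For $E$ of even dimension we have the standard relations
\begin{equation}\label{eq_weil}
\begin{gathered}
\alpha(xE)=\chi_E(x)\alpha(E),\qquad \alpha(E)^2=\ve(\tfrac12,\chi_E)^2=\chi_E(-1),\\
h(E\perp\langle t\rangle)=\chi_E(t)\,\alpha(E)\,\ve(\tfrac12,\chi_E).
\end{gathered}
\end{equation}
The last one follows on scaling by $t$, because $\alpha(1)/\alpha(\operatorname{disc}E)=\ve(\frac12,\chi_E)$.
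\end{notation}

\section{The intertwining operator on the space of Siegel Eisenstein series}\label{sec_op}

\subsection{The metaplectic group}

Let $\tG_v$ be the group of unitary operators on $L^2(F_v^n)$ generated by the scalars $z\in\C^1$ and by
\begin{gather*}
\bm(a)\phi(x)=|\det a|^{1/2}\phi(xa),\qquad \bn(b)\phi(x)=\psi(xb\,{}^t\!x)\phi(x),\\
w\phi(x)=\int\phi(y)\psi(-2x\,{}^t\!y)\,dy.
\end{gather*}
Here $a\in\GL_n(F_v)$, $b\in\Sym^n(F_v)$, and Fourier transforms are taken with self-dual measures. This group is a central extension of $G(F_v)$ by $\C^1$. The three operators lie over $\diag(a,{}^t\!a^{-1})$, $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. In the corresponding adelic group, the operators with rational $a,b$ and $w$ generate a copy of $G(F)$ (\cite{We}). For finite $v$, let $\tK_v$ be the inverse image of $G(\oo_v)$. It is generated by $\C^1$, $w$, and the $\bm(a)$, $\bn(b)$ with $a\in\GL_n(\oo_v)$, $b\in\Sym^n(\oo_v)$. We regard $P(\oo_v)$ as a subgroup of $\tK_v$.

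If $m=\dim V\equiv\delta\bmod 2$, the Weil representation $\omega$ of $\tG_v$ on the Schwartz space $\cS(V^n)$ is given by $\omega(z)=z^\delta$ and
\begin{equation}\label{eq_omega}
\begin{gathered}
\omega(\bm(a))\phi(x)=\chi_V(\det a)|\det a|^{m/2}\phi(xa),\\
\omega(\bn(b))\phi(x)=\psi(\tr bQ(x))\phi(x),\\
\omega(w)\phi(x)=\alpha_V^{-n}\int_{V^n}\phi(y)\psi\Bigl(-\sum_i(x_i,y_i)\Bigr)dy
\end{gathered}
\end{equation}
(\cite{We}, \cite{Ku}).

\subsection{Siegel Eisenstein series}\label{sub_eis}

For finite $v$ let $I_v(\chi)$ be the space of smooth functions on $\tK_v$ with $f(z\bm(a)\bn(b)g)=z^\delta\chi_v(\det a)f(g)$. It depends only on the restriction of $\chi_v$ to the units. We extend $f$ to $\tG_v$ by
\begin{equation}\label{eq_section}
f(z\bm(a)\bn(b)g,\s)=z^\delta\chi_v(\det a)|\det a|^{\s}f(g,\s).
\end{equation}
The tensor product $I(\chi)$ is restricted with respect to the spherical vectors.

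Let $v$ be real, let $Z$ lie in the Siegel upper half space, and put $\phi_Z(x)=\psi(xZ\,{}^t\!x)$. Define $j(g,Z)$ by $g\phi_Z=j(g,Z)^{-1}\phi_{g\langle Z\rangle}$. For example, $j(w,Z)=\det(Z/i)^{1/2}$. If $(C\ D)$ is the lower half of the image of $g$, put
\begin{gather*}
J_{k_v}(g,Z)=j(g,Z)^\delta\det(CZ+D)^{k_v-\delta/2},\\
f_v(g,\s)=J_{k_v}(g,i1_n)^{-1}|\det(iC+D)|^{k_v-\s}.
\end{gather*}
Then $f_v$ satisfies \eqref{eq_section}. For $f\in I(\chi)$ and $Z=(Z_v)_{v\mid\infty}$ we define
\[ E(f;Z,s)=\sum_{g\in P(F)\backslash G(F)}f(g_{\rm fin},2s)\prod_{v\mid\infty}J_{k_v}(g_v,Z_v)^{-1}\det\bigl(\im g_v\langle Z_v\rangle\bigr)^{s-k_v/2}. \]
This is the classical form of the adelic Eisenstein series of $f\otimes\bigotimes_{v\mid\infty}f_v$. It converges for $\re(s)>\kappa$ and continues meromorphically.

By a congruence subgroup with a multiplier of congruence type we mean the following. We take an open subgroup $\cK\supset\C^1$ of the product of the $\tK_v$, and a smooth character $\nu$ of $\cK$ with $\nu(z)=z^\delta$. The group is $\varGamma=G(F)\cap\cK$, and its factor of automorphy is $\nu(g_{\rm fin})^{-1}\prod_vJ_{k_v}(g_v,Z_v)$. Its space of Eisenstein series is spanned by the $E(f;Z,s)$, where $\chi$ is arbitrary and $f(gu)=\nu(u)f(g)$ for $u\in\cK$.

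This space contains the series attached to the cusps of $\varGamma$, up to exponential factors in $s$. Indeed such a series comes from a function on the finite adelic group supported on one double coset of $P(F)$ and $\cK$. By strong approximation this function is left invariant under the adelic points of $\{\det a=1\}\subset P$. So it splits into finitely many sections according to the characters of a ray class group. For $F=\Q$ and $\varGamma=\varGamma_0^n(p)$ we recover the series of \cite{Gu}.

\subsection{Normalization and the real places}

The integral
\[ M_v(\s)f(g)=\int_{\Sym^n(F_v)}f(w\bn(X)g,\s)\,dX \]
converges for $\re\s>n$ and continues meromorphically. It intertwines the sections for $(\chi,\s)$ with those for $(\chi^{-1},\s')$. Put
\begin{gather*}
a_v(\s,\chi)=L(\s-n,\chi_v)^{1-\delta}\prod_{j\in\cJ}L(2\s-2n-1+j,\chi_v^2),\\
\gamma_v^*(\s)=\gamma(\s-n,\chi_v)^{1-\delta}\prod_{j\in\cJ}\gamma(2\s-2n-1+j,\chi_v^2).
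\end{gather*}
Then $\gamma_v^*(\s)$ is $b_v(\s',\chi^{-1})/a_v(\s,\chi)$ times a product of $\ve$-factors. We normalize the operator by
\[ M_v^*(\s)=|2|_v^{-n\delta/2}\gamma_v^*(\s)M_v(\s). \]
We shall prove at each place that
\begin{equation}\label{eq_local}
M_v^*(\s)f=W_v\,A_v^{\kappa-\s}\,\frac{B_v^\vee(\s')}{B_v(\s)}\,f^\vee\qquad(f\in\cU_v),
\end{equation}
where $B_v^\vee$ is the function $B_v$ for $\chi^{-1}$.

\begin{lemma}\label{lem_real}
For real $v$, \eqref{eq_local} holds with $f=f^\vee=f_v$.
\end{lemma}

\begin{proof}
Write $k=k_v$. The sections of weight $k$ form a line, so $M(\s)f=\lambda_k(\s)f$. We have
\[ f(w\bn(X),\s)=i^{-n(k-\delta/2)}\det(1-iX)^{-(\s+k)/2}\det(1+iX)^{-(\s-k)/2}. \]
Hence \cite[(1.31)]{Sh} gives
\[ \lambda_k(\s)=i^{-n(k-\delta/2)}\,2^{n(n+3)/2-n\s}\pi^{n\kappa}\frac{\Gamma_n(\s-\kappa)}{\Gamma_n(\frac{\s+k}2)\Gamma_n(\frac{\s-k}2)}. \]
For $k=k^\circ$, the duplication formula turns this into $i^{-n(k^\circ-\delta/2)}2^{n\delta/2}a_v/b_v$. Since $\ve(s,\mathrm{sgn})=i$, this proves the lemma for $k=k^\circ$.

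Put $g(\s)=\Gamma_n(\frac{\s+k}2)/\Gamma_n(\frac{\s+k^\circ}2)$. The identity
\[ \Gamma_n(x)/\Gamma_n(x+r)=(-1)^{nr}\Gamma_n(\kappa-r-x)/\Gamma_n(\kappa-x)\qquad(r\in\Z) \]
of \cite[Lemma 6.1]{Miz} gives $\lambda_k(\s)/\lambda_{k^\circ}(\s)=g(\s')/g(\s)$. The general case follows.
\end{proof}

\section{Fourier coefficients of local sections}\label{sec_four}

Until Section \ref{sub_global} we work at one finite place. We write $F$ for the local field, and $\chi$ may be any unitary character of $F^\times$. For $f\in I(\chi)$ and $T\in\Sym^n(F)$ put
\begin{align*}
\Wh_T(\s,f)&=\int_{\Sym^n(F)}f(w\bn(X),\s)\psi(-\tr TX)\,dX,\\
\hat f(T)&=\int_{\Sym^n(\oo)}f(w\bn(X))\psi(-\tr TX)\,dX.
\end{align*}
For $\re\s>n$ the first integrand is integrable. So a section is zero if $\Wh_T$ kills it for all non-degenerate $T$. The next lemma is due to Karel (\cite{Kar}). We recall the proof, which works equally on the cover.

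\begin{lemma}\label{lem_karel}
Let $\det T\ne0$. For all large lattices $\Lambda$, the integral $\Wh_T(\s,f)$ may be taken over $\Lambda$, and the integral over any other coset of $\Lambda$ is zero. Thus $\Wh_T(\s,f)$ is a polynomial in $q^{-\s}$ with constant term $\hat f(T)$. Every functional on which the $\bn(b)$ act by $\psi(\tr Tb)$ is a multiple of $\Wh_T$.
\end{lemma}

\begin{proof}
Let $w_r$ be the Fourier transform in the first $r$ variables. Up to left multiplication by $\C^1P$, a point outside the open cell is $w_r\bm(a)\bn(b')$ with $r<n$ and $a\in\GL_n(\oo)$. If the upper left $r\times r$ block of $ab\,{}^t\!a$ is zero, then right translation by $\bn(b)$ does not change the value of a section at this point. Since $\det T\neq0$, the character $\psi(\tr Tb)$ is non-trivial on the group of these $b$. As $a$ ranges over a compact set, there is a lattice $\Lambda_0$ such that
\[ \int_{\Lambda_0}f(g\bn(b),\s)\psi(-\tr Tb)\,db \]
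vanishes outside the open cell. This section is invariant under an open subgroup independent of $\s$. So it is supported in a fixed compact part of the open cell. The assertions follow, because $f(w\bn(X),\s)$ is a monomial in $q^{-\s}$ whose degree is positive unless $X$ is integral.
\end{proof}

\begin{proposition}\label{prop_C}
Let $\det T\neq0$, and define $C(T,\s)$ by \eqref{eq_C}. Then for every $\chi$ and every $f\in I(\chi)$,
\[ \Wh_T(\s',M^*(\s)f)=C(T,\s)\Wh_T(\s,f). \]
\end{proposition}

For $\delta=0$ the constant is that of \cite[Theorem 2.1]{Ik}; see also \cite{Sw}. We run the induction used there, which goes back to F.~Sato, for both values of $\delta$.

\begin{proof}
By Lemma \ref{lem_karel} we have $\Wh_T(\s',M(\s)f)=C_n^0(T,\s)\Wh_T(\s,f)$ for some function $C_n^0$. Replacing $T$ by ${}^t\!aTa$ multiplies both $C_n^0$ and $C$ by $\chi(\det a)^{-2}|\det a|^{2(\kappa-\s)}$. So we may assume $T=\langle t\rangle\perp T'$ is diagonal.

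For invertible $Y$ we have
\[ w\bn(Y)w=\alpha(Y)\,\bn(-Y^{-1})\bm(Y^{-1})\,w\,\bn(-Y^{-1}). \]
The scalar is found by applying both sides to a function and evaluating at $0$. Hence, on sections supported in the open cell, $M(\s)$ is convolution with $\alpha(X)^\delta\chi(\det X)|\det X|^{\s-n-1}$. For $\re\s>n$ and $\Lambda$ large, Lemma \ref{lem_karel} gives
\[ C_n^0(T,\s)=\int_\Lambda\alpha(X)^\delta\chi(\det X)|\det X|^{\s-n-1}\psi(-\tr TX)\,dX, \]
and the integrals over the other cosets of $\Lambda$ vanish.

Write $X=\left(\begin{smallmatrix}x&y\\{}^t\!y&X'\end{smallmatrix}\right)$, so that $X$ is equivalent to $\langle x\rangle\perp(X'-{}^t\!yy/x)$. We integrate first over $X'\in\pp^{-c}\Sym^{n-1}(\oo)$ with $c$ large. This gives $C^0_{n-1}(T',\s-1)$ and restricts $y$ to $y_j^2\in x\pp^{-c}$. On that range the Gauss integral in $y$ equals $\alpha(-xT')|\det(2T'/x)|^{-1/2}$. With $U'=T'\perp\langle-1\rangle^\delta$ we get
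\[ C_n^0(T,\s)=\frac{C_{n-1}^0(T',\s-1)}{|\det 2T'|^{1/2}}\int\alpha(-xU')\chi(x)|x|^{\s-\kappa-1}\psi(-tx)\,dx. \]
Integrals in $x$ are taken over a large fractional ideal. Tate's functional equation and \cite[Lemma 1.4]{Ik} say that
\begin{align*}
\int\chi(x)|x|^{s-1}\psi(-x)\,dx&=\gamma(s,\chi)^{-1},\\
\int\alpha(x)\chi(x)|x|^{s-1}\psi(-x)\,dx&=\chi(4)^{-1}|2|^{1/2-2s}\,\frac{\gamma(s+\frac12,\chi)}{\gamma(2s,\chi^2)}.
\end{align*}
If $n+\delta$ is odd, then $\alpha(-xU')=\alpha(-U')\chi_{U'}(x)$, and the integral in the recursion is
\[ \alpha(-U')\chi_{U'}(t)\,\chi(t)^{-1}|t|^{\kappa-\s}\,\gamma(\s-\kappa,\chi\chi_{U'})^{-1}. \]
If $n+\delta$ is even, then $\alpha(-xU')=\alpha(xt)\alpha(-U)\chi_U(x)$, and the integral is
\[ \alpha(-U)\chi_U(t)\,\chi(4t)^{-1}|4t|^{\kappa-\s}|2|^{1/2}\,\frac{\gamma(\s-\frac n2,\chi\chi_U)}{\gamma(2\s-n-1,\chi^2)}. \]
By \eqref{eq_weil} we have $\alpha(-U')\chi_{U'}(t)=h(U)\ve(\frac12,\chi_{U'})$ in the first case. In the second case $h(U')\alpha(-U)\chi_U(t)=\ve(\frac12,\chi_U)^{-1}$. It follows that $|2|^{n\delta/2}C(T,\s)/\gamma^*(\s)$ satisfies the same recursion as $C_n^0$. Both equal $1$ for $n=0$.
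\end{proof}

\section{Functional equations}\label{sec_fe}

\subsection{The case where $\chi_v^2$ is unramified}\label{sub_A}

Let $L$ be a lattice in a quadratic space $V$ of dimension $m\equiv\delta\bmod2$. We call $L$ \emph{even} if $Q(L)\subset\dd^{-1}$. Put $L^*=\{x\mid(x,L)\subset\dd^{-1}\}$ and $D=L^*/L$. Then $Q$ induces a quadratic form on $L/\pp L$ with values in $\dd^{-1}/\pp\dd^{-1}$. Its singular radical consists of the zeros of $Q$ in the radical of the bilinear form. This defines $\rho$ and $\eta$. Note that $\eta\neq0$ if and only if $\rho\equiv\delta\bmod2$.

Let $\cS(L)=\C[D^n]$ be the space of functions on $(L^*)^n$ invariant under $L^n$. By \eqref{eq_omega} it is stable under $\tK$, and the action depends only on the quadratic module $D$, on $\chi_V$ and on $\alpha_V$. We call $\phi\in\cS(L)$ \emph{new} if it is orthogonal to $\cS(L_1)$ for all even lattices $L_1\supsetneq L$. Equivalently, for each such $L_1$, the integral of $\phi$ over every coset of $L_1^n$ in $(L_1^*)^n$ is zero. The new functions form a $\tK$-stable subspace. For $g\in\tK$ put $\Phi_\phi(g)=\omega(g)\phi(0)$, and let
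\[ \cU(L)=\{\Phi_\phi\mid\phi\in\cS(L)\text{ is new}\}\subset I(\chi_V). \]
If $x\in D^n$ generates $D$, the characteristic function $\phi$ of $x$ is new and $\Phi_\phi(w)\neq0$. So $\cU(L)\ne0$ whenever $D$ has at most $n$ generators.

\begin{theorem}\label{thm_A}
Assume $\chi^2$ is unramified. Then \eqref{eq_local} holds on $\cU(L)$ whenever $\chi\chi_V$ is unramified, and these spaces span $I(\chi)$.
\end{theorem}

An unramified twist only shifts $\s$. So for \eqref{eq_local} we may assume $\chi=\chi_V$, and we do so in the next three lemmas.

\begin{lemma}\label{lem_scalar}
The operator $M(\s)$ acts on $\cU(L)$ by a scalar $\lambda_n(\s)$.
\end{lemma}

\begin{proof}
Write $M(\s)\Phi_\phi(1)=\sum_{x\in D^n}\theta(x)\phi(x)$. This functional transforms under $P(\oo)$ by $\chi_V(\det a)$. Invariance under the $\bn(b)$ shows that $\theta(x)=0$ unless $L_x=L+\sum\oo x_i$ is even. The action of $\bm(a)$ shows that $\theta(xa)=\theta(x)$ for $a\in\GL_n(\oo)$. As $\oo$ is local, two $n$-tuples generating the same submodule of $D$ differ by such an $a$. So $\theta(x)$ depends only on $L_x$.

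By M\"obius inversion, $\theta=\sum c(L_1)1_{L_1^n}$, where $L_1$ runs over the even lattices containing $L$. If $\phi$ is new, only $L_1=L$ contributes, and $M(\s)\Phi_\phi(1)=c(L)\phi(0)$. Apply this to $\omega(g)\phi$ for $g\in\tK$.
\end{proof}

Let $H$ be the split self-dual even lattice of rank $2$. Take a large integer $t$, and put $L'=L\perp H^t$, $V'=L'\otimes F$ and $\s=m/2+t$. We identify $\cS(L')$ with $\cS(L)$. Then $\Phi_\phi(g,\s)$ is the Siegel--Weil section of $V'$. So for every $T$, including $T=0$,
\[ \Wh_T(\s,\Phi_\phi)=\alpha_V^{-n}\Den_T(\s,\phi),\]
where
\[ \Den_T(\s,\phi)=\int\!\!\int_{V'^n}\phi(y)\psi\bigl(\tr X(Q(y)-T)\bigr)\,dy\,dX. \]
We use the same notation for any $\phi\in\cS(V'^n)$. Where $Q$ is a submersion, $\Den_T$ is the integral over the fibre $Q(y)=T$.

Let $S=L'\smallsetminus\pp L'^*$. The zeros of $Q$ in $S/\pp L'$ are the lifts of the non-zero isotropic vectors of a non-degenerate space of dimension $2\s-\rho$. Their number is $q^{2\s-1}\beta_{\rho,\eta}(\s)$, where
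\[ \beta_{\rho,\eta}(\s)=\begin{cases}(1-\eta q^{\rho/2-\s})(1+\eta q^{\rho/2+1-\s})&\eta=\pm1,\\ 1-q^{\rho+1-2\s}&\eta=0.\end{cases} \]
By Hensel's lemma the fibre $\{e\in S\mid Q(e)=0\}$ has measure $|D|^{-1/2}d^{-1/2}\beta_{\rho,\eta}(\s)$. With $j\equiv\delta\bmod 2$ in both products, put
\[ R_{\rho,\eta}(\s)=(1+\eta q^{\rho/2-\s})\prod_{0\le j<\rho}(1-q^{j-2\s}),\qquad \Pi_n(\s)=\prod_{0\le j\le n}(1-q^{j-2\s}). \]
Then $B=R_{\rho,\eta}/\Pi_n$, and one checks directly that
\begin{equation}\label{eq_R}
R_{\rho,\eta}(\s-1)/R_{\rho,\eta}(\s)=\beta_{\rho,\eta}(\s)/(1-q^{\delta-2\s}).
\end{equation}

\begin{lemma}\label{lem_step}
Put $r_n=|D|^{-1/2}d^{-(n+1)/2}$. For $\phi\in\C[D^n]$ we have
\[ \Den_{T\perp0}(\s,\phi\otimes1_S)=r_n\,\beta_{\rho,\eta}(\s)\Den_T(\s-1,\phi). \]
If $\phi$ is new, the same holds with $L'\smallsetminus\pp L'$ in place of $S$.
\end{lemma}

\begin{proof}
For a non-zero isotropic $e\in V'$, define a function on $(e^\perp/Fe)^n$ by
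\[ \phi_e(y)=\int_{F^n}\phi(y_1+a_1e,\dots,y_n+a_ne)\,da. \]
Apply Fourier inversion to the last row of $X$. For either set, the left side becomes the integral of $\Den_T(\phi_e)$ over the zeros $e$ of $Q$ in that set.

If $e\in S$, then $(e,L')=\dd^{-1}$, so $e$ lies in a copy of $H$ that splits off from $L'$. The complement has discriminant module $D$, and by Witt's theorem it spans a space isometric to $V\perp(H\otimes F)^{t-1}$. On it we have $\phi_e=d^{-n/2}\phi$. So $\Den_T(\phi_e)=d^{-n/2}\Den_T(\s-1,\phi)$, which gives the first formula.

If $e\in L'\smallsetminus\pp L'$ is not in $S$, then $L_1=L'+(Fe\cap L'^*)$ is an even lattice larger than $L'$. Moreover $e^\perp\cap L'^*\subset L_1^*$. Hence $\phi_e=0$ when $\phi$ is new.
\end{proof}

\begin{lemma}\label{lem_top}
Let $n=m$, let $x$ be a basis of $L^*$, and put $T=Q(x)$ and $\phi=1_{x+L^m}$. Then $\Wh_T(\s,\Phi_\phi)$ is a non-zero constant times $R_{m,1}(\s)/R_{\rho,\eta}(\s)$.
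\end{lemma}

\begin{proof}
We compute the left side of Lemma \ref{lem_step} in the other order. Let $y\in x+L'^m$ satisfy $Q(y)=T$, and let $N$ be the lattice spanned by $y$. The isometry $N\to L^*$, $y_i\mapsto x_i$, is compatible with the maps to $D$. So $N\cap L'$ is the dual lattice $N^*$ of $N$ in $N\otimes F$. Since $N\subset L'^*$, the orthogonal projection of $L'$ to $N\otimes F$ lies in $N^*$. Therefore $L'=N^*\perp N_0$ with $N_0=L'\cap N^\perp$. Comparing discriminants shows that $N_0$ is self-dual. It spans a split space, so $N_0\cong H^t$.

The vectors of $S$ orthogonal to $y$ form $N_0\smallsetminus\pp N_0$. The zeros of $Q$ there have measure $d^{-1/2}\beta_{m,1}(\s)$. The map $u\mapsto((u,y_i))_i$ sends $N^*$ onto $(\dd^{-1})^m$, and so contributes the Jacobian factor $|D|^{-1/2}d^{-m/2}$. Together with Lemma \ref{lem_step} this gives
\[ \beta_{m,1}(\s)\Wh_T(\s,\Phi_\phi)=\beta_{\rho,\eta}(\s)\Wh_T(\s-1,\Phi_\phi). \]
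This holds for all large $t$, hence identically. By \eqref{eq_R}, the function $\Wh_T\cdot R_{\rho,\eta}/R_{m,1}$ is rational in $q^{-\s}$ and invariant under $\s\mapsto\s+1$. So it is constant. It is not zero, because $\hat\Phi_\phi(T)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Let $\lambda_n^*$ be the scalar by which $M^*$ acts on $\cU(L)$ in degree $n$. We show that $\lambda_n^*(\s)=WA^{\kappa-\s}B(\s')/B(\s)$ whenever $\cU(L)\ne0$. Adding copies of $H$ to $L$ changes neither side, so we may assume $m\ge n$.

\emph{The case $n=m$.} Take $T$ and $\phi$ as in Lemma \ref{lem_top}; this $\phi$ is new. Here $\chi_U=\chi_V$, $|4^l\det T|=|2|^\delta|D|d^m$ and
\[ \gamma(\s-\tfrac m2,1)=d^{\kappa-\s}(1-q^{m/2-\s})/(1-q^{m/2-\s'}). \]
By \eqref{eq_weil} we have $\alpha_V^{\delta-m}=\chi_V(-1)^{[m/2]}$ and
\[ \chi_V(\det T)/\ve(\tfrac12,\chi_V)=\chi_V(-1)^{[m/2]}\ve(\tfrac12,\chi_V)=W. \]
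Proposition \ref{prop_C} gives $\lambda_m^*(\s)=C(T,\s)\Wh_T(\s,\Phi_\phi)/\Wh_T(\s',\Phi_\phi)$. Since $(1-q^{m/2-\s})R_{m,1}(\s)=\Pi_m(\s)$, Lemma \ref{lem_top} yields the formula.

\emph{Descent from $n+1$ to $n$.} Suppose $\cU(L)\neq0$ in degree $n$. After a translation there is a new $\phi$ with $\phi(0)\neq0$. Then $\phi\otimes1_L$ is new in degree $n+1$, so $\cU(L)\ne0$ in that degree too. Rescaling the last variable gives
\[ \Den_0(\s,\phi\otimes1_{\pp L'})=q^{n+2-2\s}\Den_0(\s,\phi\otimes1_{L'}). \]
Since $M(\s)f(1)=\Wh_0(\s,f)$, the second part of Lemma \ref{lem_step} gives
\[ \lambda_{n+1}(\s+1)=\alpha_V^{-1}r_n\,\beta_{\rho,\eta}(\s+1)\,(1-q^{n-2\s})^{-1}\lambda_n(\s). \]
Under $(n,\s)\mapsto(n+1,\s+1)$ the factor $\gamma^*$ is unchanged if $n\equiv\delta$, and is multiplied by $\gamma(2\s-n,1)$ otherwise. Therefore
\[ \frac{\lambda^*_{n+1}(\s+1)}{\lambda^*_n(\s)}=\frac{r_n\,\beta_{\rho,\eta}(\s+1)}{\alpha_V|2|^{\delta/2}}\times
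\begin{cases}(1-q^{n-2\s})^{-1}&n\equiv\delta,\\ d^{\,n+1/2-2\s}(1-q^{2\s-n-1})^{-1}&n\not\equiv\delta.\end{cases} \]
The asserted formula changes by the same factor. Indeed, $\s'$ is unchanged and $W$ is divided by $\alpha_V$. The exponent of $d$ in $A$ stays $n+1$ in the first case, and goes from $n$ to $n+2$ in the second. Finally, with the degree as a subscript, \eqref{eq_R} gives
\[ \frac{B_n(\s)}{B_{n+1}(\s+1)}=\beta_{\rho,\eta}(\s+1)\frac{\Pi_{n-1}(\s)}{\Pi_n(\s)},\qquad \frac{B_{n+1}(\s')}{B_n(\s')}=\frac{\Pi_n(\s')}{\Pi_{n+1}(\s')}. \]
So the formula descends from degree $m$ to degree $n$.

\emph{The spaces span.} Every $\phi\in\cS(V^n)$ lies in some $\cS(L)$. By induction on $|D|$ it is a sum of new functions of even lattices containing $L$. So it suffices to show that the $\Phi_\phi$ span $I(\chi)$ as $V$ varies.

Choose $V_1=\langle a\rangle$ if $\delta=1$, or $V_1=\langle1,-a\rangle$ if $\delta=0$, such that $\chi_{V_1}=\chi$ on $\oo^\times$. Take a section $\Phi_1$ of $V_1$ with $\Phi_1(1)=1$. Let $V_2$ be split of dimension $2n$. After a partial Fourier transform, its sections are the functions
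\[ g\mapsto\int_{M_n(F)}\phi((0\ y)g)\,dy,\qquad \phi\in\cS(M_{n,2n}(F)). \]
The characteristic function of $(0\ 1_n)+\pp^eM_{n,2n}(\oo)$ gives a non-zero multiple of the characteristic function of $K_0(\pp^e)$. This is the subgroup where the lower left block is $0\bmod\pp^e$. Hence $\Phi_11_{K_0(\pp^e)}$ is a section of $V_1\perp V_2$. Any $f\in I(\chi)$ is smooth, so for large $e$ it is a linear combination of translates of this function.
\end{proof}

\subsection{The case where $\chi_v^2$ is ramified}\label{sub_B}

Let $\Omega=\C^1P(\oo)\,w\,\bn(\Sym^n(\oo))$ be the big cell of $\tK$. It consists of the elements whose lower left block is in $\GL_n(\oo)$. Define $f_T\in I(\chi)$ to be zero outside $\Omega$, with $f_T(w\bn(X))=\psi(\tr TX)$. Let $f_T^\vee\in I(\chi^{-1})$ be defined in the same way, and let $\cU(T)$ be the span of the $\tK$-translates of $f_T$. By \eqref{eq_C}, the product of $C(T,\s)$ for $\chi$ and $C(T,\s')$ for $\chi^{-1}$ is $\chi(-1)^{n+\delta+1}$. So $\chi$ and $\chi^{-1}$ have the same admissible matrices and the same $A$.

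\begin{theorem}\label{thm_B}
Assume $\chi^2$ is ramified. If $T$ is admissible, then $M^*(\s)f_T=C(T,\s)f_T^\vee$. Hence $f\mapsto f^\vee$ is well defined on $\cU(T)$, and \eqref{eq_local} holds. These spaces span $I(\chi)$.
\end{theorem}

We use the following standard fact. For $g\in\tK$ there is $b\in\Sym^n(\oo)$ such that the lower right block of $g\bn(b)$ is in $\GL_n(\oo)$. In particular, every double coset of $\C^1P(\oo)$ in $\tK$ contains an element $\bar\bn(Y)=w\bn(-Y)w^{-1}$ with $Y\in\Sym^n(\oo)$.

\begin{lemma}\label{lem_tau}
Let $\tau\subset I(\chi)$ be an irreducible $\tK$-submodule.
\begin{enumerate}[$(1)$]
\item On $\tau$ we have $M^*(\s)=\lambda(\s)\iota$, where $\lambda\not\equiv0$ and $\iota\colon\tau\to I(\chi^{-1})$ is an embedding independent of $\s$.
\item There is $f\in\tau$ supported in $\Omega$ such that $\iota f$ does not vanish identically on $\Omega$.
\end{enumerate}
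\end{lemma}

\begin{proof}
(1) By Proposition \ref{prop_C}, $M^*(\s)$ is injective for generic $\s$. So $\tau$ occurs in $I(\chi^{-1})$, and we must show that it occurs only once. Let $\tau_\chi$ be the subspace of $\tau$ on which $P(\oo)$ acts by $\chi(\det a)$. By Frobenius reciprocity $\tau_\chi\neq0$, and we need $\dim\tau_{\chi^{-1}}\le1$.

We use Gelfand's trick. Transposition of operators, with respect to the bilinear pairing on $L^2(F^n)$, is an anti-automorphism of $\tK$. It fixes $z$, $\bn(b)$, $w$ and $\bar\bn(Y)$, and sends $\bm(a)$ to $\bm(a^{-1})$. Take non-zero $u\in\tau_\chi$ and $u'\in\tau_{\chi^{-1}}$, and put $\xi(g)=\langle\tau(g)u,u'\rangle$. Then $\xi(g)$ and $\xi({}^t\!g)$ transform in the same way under $\C^1P(\oo)$ on both sides. They agree at each $\bar\bn(Y)$, so they are equal. Hence transposition carries the span of the left translates of $\xi$ onto the span of its right translates. The first span depends only on $u$, and the second determines the line $\C u'$. So this line is unique.

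(2) Take $0\neq f_0\in\tau_\chi$. We claim that $f_0$ is supported in $K_0(\pp)$. If $Y\not\equiv0\bmod\pp$, then $Y$ is $\GL_n(\oo)$-equivalent to $Y_0\perp Y_1$, where $Y_0$ is unimodular of size $r\ge1$ and $Y_1\equiv0\bmod\pp$. The double coset of $\bar\bn(Y)$ then contains $g=w_r\bar\bn(0\perp Y_1)$. For $a=\diag(c,1,\dots,1)$ with $c\in\oo^\times$ we have $\bm(a)g=g\bm(a^{-1})$. Thus $\chi(c)^2f_0(g)=f_0(g)$, and $f_0(g)=0$ because $\chi^2$ is ramified.

Now choose $g_1$ with $\iota f_0(g_1)\ne0$. Choose $b$ such that $g_1\bn(b)$ has its lower right block in $\GL_n(\oo)$, and put $g_2=\bn(b)w$. Then $g_1g_2\in\Omega$ and $K_0(\pp)g_2\subset\Omega$. So $f(g)=f_0(gg_2^{-1})$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
Up to a constant, $\Wh_{T'}(\s,f_T)$ is the characteristic function of $T+\Sym^n(\oo)^*$ in the variable $T'$. The same holds for $f_T^\vee$. If $T$ is admissible, Proposition \ref{prop_C} shows that $M^*(\s)f_T-C(T,\s)f_T^\vee$ is killed by $\Wh_{T'}(\s',\cdot)$ for all non-degenerate $T'$. Taking $\re\s'$ large, we see that it is zero.

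To prove that the spaces span, it suffices to show that no irreducible $\tau\subset I(\chi)$ is orthogonal to all admissible $f_T$. Take $f\in\tau$ as in Lemma \ref{lem_tau}. There is a non-degenerate $T$ with $\widehat{\iota f}(T)\neq0$. For every non-degenerate $T'\in T+\Sym^n(\oo)^*$ we have
\[ \lambda(\s)\Wh_{T'}(\s',\iota f)=C(T',\s)\hat f(T), \]
since $f$ is supported in $\Omega$. The left side is not zero by Lemma \ref{lem_karel}. So $\hat f(T)\ne0$, that is, $f$ is not orthogonal to $f_T$. Moreover
\[ C(T',\s)/C(T,\s)=\Wh_{T'}(\s',\iota f)/\Wh_T(\s',\iota f). \]
The left side is a constant times an integral power of $q^{-\s'}$. The right side is a quotient of two polynomials in $q^{-\s'}$ with the same non-zero constant term. Hence both sides equal $1$, and $T$ is admissible.
\end{proof}

\begin{remark}
We verify the criterion for admissibility given in the introduction. Let $q$ be odd and let $\chi$ have conductor $\pp^c$. Then $\chi\chi_U$ has conductor $\pp^c$ for all $U$. We may assume $T$ is diagonal. Let $e$ be the largest integer with $T^{-1}\in\pp^e\dd\Sym^n(\oo)$. If $e\le0$, then $|\det T'|$ is not constant on $T+\Sym^n(\oo)^*$, so $T$ is not admissible.

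Let $e\geq1$ and $Y\in\Sym^n(\oo)^*$. Then $T+Y={}^t\!aTa$ with $a=(1+T^{-1}Y)^{1/2}$. So $C(T+Y,\s)=\chi(\det(1+T^{-1}Y))^{-1}C(T,\s)$. These determinants fill $1+\pp^e$. Hence $T$ is admissible exactly when $e\ge c$.
\end{remark}

\subsection{Proof of the main theorem}\label{sub_global}

We return to the global field. By Langlands (\cite{La}; for covering groups see \cite[Chapters IV and VI]{MW}), the Eisenstein series of a section at $\s$ equals the Eisenstein series of its image under $\bigotimes_vM_v(\s)$ at $\s'$.

Let $f$ be a pure tensor in a packet. Take a finite set $\Sigma$ of places containing those above $2\infty$, the ramified places of $F$ and $\chi$, and those where $\cU_v\ne\cU(\langle1\rangle^\delta)$. For $v\notin\Sigma$, Theorem \ref{thm_A} says that $M_v(\s)$ multiplies the spherical vector by $a_v(\s,\chi)/b_v(\s,\chi)$. Let $a^\Sigma$ and $b^\Sigma$ be the products over $v\notin\Sigma$. The functional equations of Hecke $L$-functions and the product formula give
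\[ a^\Sigma(\s,\chi)=b^\Sigma(\s',\chi^{-1})\prod_{v\in\Sigma}|2|_v^{-n\delta/2}\gamma_v^*(\s). \]
Hence
\[ \bigotimes_vM_v(\s)=\frac{b^\Sigma(\s',\chi^{-1})}{b^\Sigma(\s,\chi)}\bigotimes_{v\in\Sigma}M_v^*(\s) \]
on our section. Lemma \ref{lem_real} and Theorems \ref{thm_A} and \ref{thm_B} now give, with $\s=2s$,
\[ \prod_vB_v(\s)\cdot E(f;Z,s)=WA^{\kappa-2s}\prod_vB_v^\vee(\s')\cdot E(f^\vee;Z,\kappa-s). \]
Multiplying by $A^s$ proves Theorem \ref{thm_main} (1).

The packets span $I(\chi)$ by Theorems \ref{thm_A} and \ref{thm_B}. Each packet is stable under all $\tK_v$, hence under the projection onto the $(\cK,\nu)$-equivariant vectors. So these vectors are spanned by those lying in packets. This proves (2). \qed

\section{Examples}\label{sec_ex}

In this section $F=\Q$ and $\chi=1$.

\subsection{Prime level}

Let $k$ be even and let $p$ be an odd prime. Let $N$ and $N'$ be self-dual $\Z_p$-lattices of ranks $2$ and $\rho$, where $\rho$ is even, whose reductions have the same type $\eta$. Let $L_{\rho,\eta}$ be the sum of $N$ and of $N'$ with its form scaled by $p$. Then $\chi_V=1$, $\alpha_V=\eta$, $A=p^\rho$ and $W=\eta^n$. The section of $1_{L_{\rho,\eta}^n}$ is invariant under $K_0(p)$, and it takes the value $(\eta p^{-\rho/2})^r$ at $w_r$. Consider the $n+1$ pairs
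\[ (\rho,\eta)=(0,1),\qquad(\rho,\pm1)\ \ (2\le\rho\le n,\ \rho\text{ even}),\qquad(n+1,1)\ \ (\text{if $n$ is odd}). \]
By Vandermonde's determinant their sections form a basis of the $K_0(p)$-invariant vectors.

The new part of $1_{L^n_{\rho,\eta}}$ differs from it by a sum of $P(\Z_p)$-invariant functions of larger lattices. As in the proof of Lemma \ref{lem_scalar}, this difference is a combination of the characteristic functions of those lattices. They have the same $\eta$ and smaller $\rho$. So the new parts again give a basis.

Therefore, for the trivial character, the matrix $B(\kappa-s)^{-1}T(s)B(s)$ of Theorem \ref{thm_gunji} is diagonalized by a matrix independent of $s$. Its eigenvalues are
\[ \eta^n\,p^{\rho(2s-\kappa)}\,\frac{R_{\rho,\eta}(2s)\,(1+p^{2s-n-1})}{R_{\rho,\eta}(n+1-2s)\,(1+p^{-2s})}. \]
For $n=1$ they are $1$ and $p^{2s-1}(1-p^{-2s})/(1-p^{2s-2})$. Their product equals the determinant of the matrix in \cite{Gu}.

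\subsection{Half-integral weight and level $4$}

Let $k\equiv\frac12\bmod2$ and $0\le2a<n$. At odd primes take $L=\langle1\rangle$. At $2$ take the lattice with quadratic form $x_0^2+2\sum_{j=1}^ax_jy_j$. Then $D\cong(\Z/2)^{2a+1}$, so the packet is not zero. We have $\rho=2a$, $\eta=0$, $A=4^a$ and $W=1$. Put $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. For every $f$ in this packet, the function
\[ 4^{as}\prod_{j=1}^a(1-2^{2j-1-4s})\,\frac{\Gamma_n(s+k/2)}{\Gamma_n(s+1/4)}\prod_{j=1}^{[(n+1)/2]}\xi(4s-2j+1)\cdot E(f;Z,s) \]
is invariant under $s\mapsto\kappa-s$. For $n=1$, $k=\frac12$ and $a=0$, this is the familiar invariance of $\xi(4s-1)E(f;z,s)$ under $s\mapsto1-s$.

\begin{thebibliography}{HLSYZ}
\bibitem[BLS]{BLS} A.~R. Booker, M.~Lee and A.~Str\"ombergsson, \emph{Twist-minimal trace formulas and the Selberg eigenvalue conjecture}, arXiv:1803.06016.
\bibitem[Br]{Br} J.~H. Bruinier, \emph{Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. 1780, Springer, 2002.
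\bibitem[EL]{EL} N.~Elber and H.~Lheem, \emph{Intertwining operators for Siegel parabolics over finite fields}, arXiv:2608.01485.
\bibitem[Gu]{Gu} K.~Gunji, \emph{On the functional equations of Siegel Eisenstein series of an odd prime level $p$}, arXiv:2306.10696.
\bibitem[HLSYZ]{HLSYZ} Q.~He, C.~Li, Y.~Shi, T.~Yang and B.~Zhu, \emph{Functional equations for local density polynomials, intertwining operators and local gamma factors}, arXiv:2612.15718.
\bibitem[Hu]{Hu} M.~N. Huxley, \emph{Scattering matrices for congruence subgroups}, in: Modular forms (Durham, 1983), Horwood, 1984.
\bibitem[Ik]{Ik} T.~Ikeda, \emph{On the functional equation of the Siegel series}, J. Number Theory 172 (2017). We use the numbering of arXiv:1506.01178.
\bibitem[Kal]{Kal} V.~L. Kalinin, \emph{Eisenstein series on the symplectic group}, Math. USSR-Sb. 32 (1977).
\bibitem[Kar]{Kar} M.~L. Karel, \emph{Functional equations of Whittaker functions on $p$-adic groups}, Amer. J. Math. 101 (1979).
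\bibitem[Kau]{Kau} G.~Kaufhold, \emph{Dirichletsche Reihe mit Funktionalgleichung in der Theorie der Modulfunktion 2.~Grades}, Math. Ann. 137 (1959).
\bibitem[Ku]{Ku} S.~S. Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. 87 (1994).
\bibitem[La]{La} R.~P. Langlands, \emph{On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. 544, Springer, 1976.
\bibitem[Miz]{Miz} S.~Mizumoto, \emph{Eisenstein series for Siegel modular groups}, Math. Ann. 297 (1993).
\bibitem[MW]{MW} C.~M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem[Mu]{Mu} M.~K.-H. M\"uller, \emph{The basis problem for modular forms for the Weil representation}, arXiv:2407.01205.
\bibitem[Sc]{Sc} M.~Schwagenscheidt, \emph{Eisenstein series for the Weil representation}, arXiv:1803.10550.
\bibitem[Sh]{Sh} G.~Shimura, \emph{Confluent hypergeometric functions on tube domains}, Math. Ann. 260 (1982).
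\bibitem[Sw]{Sw} W.~J. Sweet, \emph{A computation of the gamma matrix of a family of $p$-adic zeta integrals}, J. Number Theory 55 (1995).
\bibitem[We]{We} A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964).
\bibitem[Yo]{Yo} M.~P. Young, \emph{Explicit calculations with Eisenstein series}, arXiv:1710.03624.
\end{thebibliography}

\end{document}
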